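# Rothberger gaps in all analytic quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every analytic ideal $I$ on $\omega$, every type of gap that occurs in $\mathcal P(\omega)/\mathrm{Fin}$ also occurs in $\mathcal P(\omega)/I$. In particular, every analytic quotient has an $(\omega,\mathfrak b)$-gap. Todorčević proved this in 1998 for analytic P-ideals and for a class containing the $F_\sigma$ ideals. It follows that the ideal bounding number $\mathfrak b(I)$ is at most $\mathfrak b$ for analytic $I$, which solves a problem of Kwela. We then characterize the possible values of $\mathfrak b(I)$ and of the Rothberger number for Borel and for analytic ideals. Finally, we show that the main theorem can fail for coanalytic ideals.

## 1. Introduction

Ideals are proper, live on countably infinite sets, and contain all finite sets. We write $\{g>h\}$ for $\{x:g(x)>h(x)\}$, and similarly for other relations. We write $A\subseteq_I B$ if $A\setminus B\in I$, and $g\le_I h$ if $\{g>h\}\in I$.

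Two families $\mathcal A,\mathcal B$ form a *gap* in $\mathcal P(\omega)/I$ if $A\cap B\in I$ for all $A\in\mathcal A$ and $B\in\mathcal B$, but no set $C$ satisfies $A\cap C\in I$ and $B\subseteq_I C$ for all such $A,B$. For infinite regular cardinals $\kappa,\lambda$, a *$(\kappa,\lambda)$-gap* is a gap whose sides are strictly $\subseteq_I$-increasing sequences of lengths $\kappa$ and $\lambda$. The *gap spectrum* is the set of pairs $(\kappa,\lambda)$ for which such a gap exists.

There are two related ideal versions of the bounding number.

* The *Rothberger number* $\mathfrak b_R(I)$ is the least size of a family that forms a gap with a countable family [2].
* Let $D_I$ be the set of $\omega$-valued functions $g$ with $\{g\le n\}\in I$ for all $n$. We order $D_I$ by $\ge_I$, so that **slower functions are higher**. Then $\mathfrak b(I)$ is the least size of an unbounded subset of $D_I$. This cardinal goes back to Canjar's work on ultrapowers, and it is the least size of a space that is not an $I$QN-space; see [5, 10].

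Both cardinals equal $\mathfrak b$ for $I=\mathrm{Fin}$. They are compared in [6].

### Previous results

Hausdorff constructed an $(\omega_1,\omega_1)$-gap in $\mathcal P(\omega)/\mathrm{Fin}$, and Rothberger [12] constructed an $(\omega,\mathfrak b)$-gap. Mazur [11] found Hausdorff's gap in all quotients by $F_\sigma$ ideals, and Todorčević [16] found it in all analytic quotients.

Todorčević also proved that the gap spectrum of $\mathcal P(\omega)/I$ includes that of $\mathcal P(\omega)/\mathrm{Fin}$ when $I$ is an analytic P-ideal or a Mazur ideal, a class containing the $F_\sigma$ ideals. He posed the problem of determining the gap spectra of analytic quotients [16, Problem 2]. Kankaanpää [7] showed that $\mathfrak b_R(\mathrm{NWD})=\mathrm{add}(\mathcal M)$. Brendle and Mejía [2] found $F_\sigma$ ideals with Rothberger number $\aleph_1$, and showed that continuum many values can occur simultaneously.

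Filipów and Kwela [5] proved $\mathfrak b(I)\le\mathfrak b$ for coanalytic weak P-ideals, which include the $\mathbf\Pi^0_4$ ideals. Kwela [10] proved $\mathfrak b(I)\le\mathfrak d$ for all analytic ideals, and $\mathfrak b(\mathrm{NWD})=\mathrm{add}(\mathcal M)$. He also showed, by a recursion of length $\mathfrak c$, that consistently some ideal has $\mathfrak b(I)>\mathfrak d$. He asked whether an analytic ideal can have $\mathfrak b(I)>\mathfrak b$ [10, Problem 1].

### New results

Let $\mathbb S$ be the set of strictly increasing functions in $\omega^\omega$, ordered by eventual domination $\le^*$. We write $\le_T$ for the Tukey order.

**Theorem A.** *For every analytic ideal $I$, the gap spectrum of $\mathcal P(\omega)/I$ includes that of $\mathcal P(\omega)/\mathrm{Fin}$. In particular, $\mathcal P(\omega)/I$ has an $(\omega,\mathfrak b)$-gap. Moreover, $\mathbb S\le_T D_I$ and*
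$$\mathfrak b(I)\le\mathfrak b_R(I)\le\mathfrak b .$$

Thus the gap types common to all analytic quotients are exactly those of $\mathcal P(\omega)/\mathrm{Fin}$, and Kwela's problem has a negative answer.

Theorem A has a converse. A *Borel (analytic) order* is a Borel (analytic) quasi-order on a Borel (analytic) subset of a Polish space. For a directed order $P$, let $\mathfrak b(P)$ be the least size of an unbounded subset, or $\infty$ if there is none.

**Theorem B.** *Let $\Gamma$ be the class of Borel sets or of analytic sets. Up to Tukey equivalence, the orders $D_I$ for ideals $I\in\Gamma$ are exactly the products $\mathbb S\times P$, where $P$ is a $\sigma$-directed order in $\Gamma$. For a cardinal $\kappa$, the following are equivalent:*

1. *$\kappa=\mathfrak b(I)$ for some ideal $I\in\Gamma$;*
2. *$\kappa=\mathfrak b_R(I)$ for some ideal $I\in\Gamma$;*
3. *$\kappa=\min\{\mathfrak b,\mathfrak b(P)\}$ for some $\sigma$-directed order $P\in\Gamma$.*

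For example, the summable sequences of nonnegative reals under eventual domination have $\mathfrak b(P)=\mathrm{add}(\mathcal N)$ [1, §2.3]. Our construction then gives a Borel ideal with $\mathfrak b(I)=\mathfrak b_R(I)=\mathrm{add}(\mathcal N)$.

For coanalytic ideals, the factor $\mathbb S$ need not be present.

**Theorem C.** *Let $<$ be a strict partial order on a set $P\subseteq2^\omega$ in which every countable set has a strict upper bound. There is an ideal $I$ such that $D_I$ has a cofinal subset isomorphic to $P$. If $P$ and $<$ are coanalytic, then $I$ is coanalytic. Consequently:*

1. *Some coanalytic quotient has no $(\omega,\kappa)$-gap with $\kappa>\aleph_1$. If $\mathfrak b>\aleph_1$, it has no $(\omega,\mathfrak b)$-gap.*
2. *It is consistent that $\mathfrak b(I)>\mathfrak d$ for a coanalytic ideal $I$.*

The proof of Theorem A has two steps. Section 3 finds an unbounded family in $D_I$ parametrized by $\mathbb S$. This step develops Kwela's use of the Borel separation ranks of Debs and Saint Raymond [3]. Section 4 turns that family into a gap. If all the relevant pairs of families could be separated, they could be separated continuously. Compactness then solves a system of equations modelled on Yablo's paradox [17], and the solution yields a contradiction.

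We use standard descriptive set theory from [9].

## 2. Preliminaries

For directed orders, $P\le_TQ$ means that some map $P\to Q$ sends unbounded sets to unbounded sets. This implies $\mathfrak b(Q)\le\mathfrak b(P)$. It holds whenever there is a monotone map $Q\to P$ with cofinal range. A directed order is Tukey equivalent to each of its cofinal subsets, and $P\times Q$ is the least Tukey upper bound of $P$ and $Q$.

The order $D_I$ is $\sigma$-directed, since $\min_n\max(n,g_n)$ bounds a sequence $(g_n)$.

For any $\omega$-valued function $c$ on the underlying set of $I$, let
$$c^\perp=\{B: B\cap\{c\le n\}\in I\text{ for all }n\},$$
ordered by $\subseteq_I$. A family $\mathcal B\subseteq c^\perp$ is unbounded exactly when it forms a gap with the sets $\{c\le n\}$. Any countable family $(A_n)$ of subsets of $\omega$ has its orthogonal of this form: take $c(x)=\min(\{x\}\cup\{n:x\in A_n\})$. Hence
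$$\mathfrak b_R(I)=\min_c\mathfrak b(c^\perp).$$

We record the following elementary comparison.

**Lemma 2.1.** *The map $g\mapsto\{c>g\}$ from $D_I$ to $c^\perp$ is monotone and has cofinal range. Hence $c^\perp$ is $\sigma$-directed, $c^\perp\le_TD_I$, and $\mathfrak b(I)\le\mathfrak b_R(I)$.*

*Proof.* The map takes values in $c^\perp$ because $\{c>g\}\cap\{c\le n\}\subseteq\{g<n\}$. It is clearly monotone. Given $B\in c^\perp$, let $g$ equal $\max(c-1,0)$ on $B$ and agree with a fixed member of $D_I$ elsewhere. Then $g\in D_I$ and $B\setminus\{c>g\}\subseteq B\cap\{c=0\}\in I$. ∎

Write $f\vee f'$ for the pointwise maximum. The next lemma is a form of Kechris's superperfect set theorem [8].

**Lemma 2.2.**

(a) *If $E\subseteq\mathbb S$ is analytic and unbounded, then for every $f\in\mathbb S$ there are $f_0,f_1\in E$ with $f\le^*f_0\vee f_1$.*

(b) *If $E\subseteq\omega^\omega\times\mathbb S$ is analytic, then $\{w:E_w\text{ is unbounded}\}$ is analytic.*

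*Proof.* Call a nonempty pruned tree on $\omega\times\omega$ *wide* if for each node $\sigma$ there is $n(\sigma)$ such that the first coordinates of the extensions of $\sigma$ take infinitely many values at $n(\sigma)$. Necessarily $n(\sigma)\ge|\sigma|$.

Let $T$ be a tree whose projection $p[T]$ is contained in $\mathbb S$. Suppose $p[T]$ is unbounded, and let $T'$ consist of the nodes $\sigma$ for which $p[T_\sigma]$ is unbounded. The branches that leave $T'$ project to a countable union of bounded sets, which is bounded. So $p[T'_\sigma]$ is unbounded for every $\sigma\in T'$, and $T'$ is wide.

Conversely, suppose $T$ has a wide subtree, and let $f\in\mathbb S$. We choose nodes $\sigma_j$ in that subtree and put $n_j=n(\sigma_j)$. Start with any $\sigma_0$ and any $\sigma_1$ of length greater than $n_0$. Choose $\sigma_{j+2}\supseteq\sigma_j$ of length greater than $n_{j+1}$, with first coordinate at least $f(n_{j+1})$ at $n_j$.

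The $n_j$ strictly increase, and the even and odd nodes determine $f_0,f_1\in p[T]$. For $n_j\le m<n_{j+1}$,
$$f_{j\bmod2}(m)\ge f_{j\bmod 2}(n_j)\ge f(n_{j+1})\ge f(m).$$
This proves (a). It also shows that $p[T]$ is unbounded if and only if $T$ has a wide subtree. That is an analytic condition on $T$, so (b) follows. ∎

**Definition.** A *ladder in $D_I$* is a monotone Borel map $\Phi:(\mathbb S,\le^*)\to(D_I,\ge_I)$ such that
$$\Phi(f\vee f')=\min(\Phi(f),\Phi(f')).$$
A *ladder in $c^\perp$* is a monotone Borel map $B:(\mathbb S,\le^*)\to(c^\perp,\subseteq_I)$ such that
$$B(f\vee f')=B(f)\cup B(f').$$
A ladder is *bounded* if its range is bounded.

**Lemma 2.3.** *Let $I$ be analytic, let $B$ be a ladder in $c^\perp$, and let $C\subseteq\omega$. The set $\{f:B(f)\subseteq_IC\}$ is either bounded or all of $\mathbb S$. In particular, an unbounded ladder in $c^\perp$ sends unbounded sets to unbounded sets.*

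*Proof.* This set is analytic, closed under $\vee$, and downward closed under $\le^*$. Apply Lemma 2.2(a). ∎

## 3. An unbounded ladder in $D_I$

**Proposition 3.1.** *If $I$ is an analytic ideal on $\omega$, there is an unbounded ladder in $D_I$.*

*Proof.* Suppose that every ladder in $D_I$ is bounded. We show that the Borel hierarchy collapses.

Call a Borel map $A:\mathbb S\to I$ *additive* if $A(f\vee f')=A(f)\cup A(f')$. Such a map is monotone for the pointwise order. Call $H\subseteq2^\omega$ *represented* if there are clopen sets $E_x\subseteq2^\omega$, for $x\in\omega$, and an additive map $A$ such that
$$\forall z\in2^\omega\ \exists f\in\mathbb S\quad \{x:z\in E_x\mathbin\triangle H\}\subseteq A(f).\tag{1}$$
Clopen sets are represented, and so are complements of represented sets.

Suppose $H=\bigcup_nH_n$, where $H_n$ is represented by $(E^n_x)_x$ and $A_n$. Write $f^{[n]}(i)=f(n+i)$, and define
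$$\Phi(f)(x)=\min\bigl(\{x\}\cup\{n:x\in A_n(f^{[n]})\}\bigr).$$
This is a Borel map into $D_I$ that takes maxima to minima. If $f(i)\le f'(i)$ for all $i\ge m$, then $A_n(f^{[n]})\subseteq A_n(f'^{[n]})$ for all $n\ge m$. So $\Phi(f')\le\Phi(f)$ outside the set $\{\Phi(f)<m\}\in I$. Thus $\Phi$ is a ladder.

By assumption, there is $g\in D_I$ with $g\le_I\Phi(f)$ for all $f$. Put
$$E_x=\bigcup_{n<g(x)}E^n_x,\qquad A(f)=\{g>\Phi(f)\}\cup\{g\le f(0)\}.$$
Each $E_x$ is clopen, and $A$ is an additive map into $I$.

To check (1), fix $z$, and let $f_n$ witness (1) for $z$ and $H_n$. Choose $f\in\mathbb S$ with $f(m)\ge\max_{n\le m}f_n(m)$ for all $m$. Then $f^{[n]}\ge f_n$ for all $n$. If $z\in H$, also make $f(0)$ large enough that $z\in H_n$ for some $n\le f(0)$.

Let $x\notin A(f)$. For $n<g(x)$ we have $n<\Phi(f)(x)$, so $x\notin A_n(f_n)$, and therefore $z\in E^n_x\Leftrightarrow z\in H_n$. Since $g(x)>f(0)$, it follows that $z\in E_x\Leftrightarrow z\in H$. This proves (1).

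Thus every Borel set $H$ is represented. The continuous map $z\mapsto\{x:z\notin E_x\}$ sends $H$ into $I$ and its complement into the dual filter. By Lusin's theorem, $I$ is separated from its dual filter by a $\mathbf\Sigma^0_\alpha$ set for some $\alpha<\omega_1$. So every Borel subset of $2^\omega$ is $\mathbf\Sigma^0_\alpha$, a contradiction. ∎

## 4. From a ladder to a gap

**Theorem 4.1.** *If $I$ is an analytic ideal on $\omega$, there are $c\in\omega^\omega$ and an unbounded ladder in $c^\perp$.*

*Proof.* Fix an unbounded ladder $\Phi$ in $D_I$. Suppose that for every $c$, every ladder in $c^\perp$ is bounded. We will find a bound for $\Phi$.

**Step 1: choosing bounds continuously.** Let $K=\prod_{x\in\omega}\{0,\dots,x\}$. Let $R$ be the set of pairs $(c,C)\in K\times\mathcal P(\omega)$ such that
$$C\in c^\perp\quad\text{and}\quad\{c>\Phi(f)\}\subseteq_IC\ \text{ for all }f\in\mathbb S.\tag{2}$$
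For each $c$, the map $f\mapsto\{c>\Phi(f)\}$ is a ladder in $c^\perp$. So every section $R_c$ is nonempty.

By Lemma 2.3, "for all $f$" in (2) can be replaced by "for an unbounded set of $f$". Hence $R$ is analytic by Lemma 2.2(b). The Jankov–von Neumann theorem gives a Baire measurable map $\theta:K\to\mathcal P(\omega)$ whose graph lies in $R$. Its restriction to some dense $G_\delta$ set $G$ is continuous.

We now use a standard device from the theory of liftings [4]. There are $t\in K$ and a partition of $\omega$ into finite intervals such that every $c\in K$ agreeing with $t$ on infinitely many of the intervals belongs to $G$. To obtain them, write $G$ as a decreasing intersection of dense open sets $G_i$. Choose the $i$th interval, and $t$ on it, so that agreement there forces membership in $G_i$ for each of the finitely many preceding initial segments.

Let $X_0$ and $X_1$ be the unions of the even and of the odd intervals. For $e<2$, let $c^e$ equal $c$ on $X_e$ and $t$ elsewhere. Then $c^e\in G$, so
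$$\Theta(c)=(\theta(c^0)\cap X_0)\cup(\theta(c^1)\cap X_1)$$
is continuous on all of $K$. Condition (2) can be checked separately on $X_0$ and $X_1$. Therefore $(c,\Theta(c))\in R$ for every $c\in K$.

**Step 2: a fixed point.** For a sequence $(C_m)\in\mathcal P(\omega)^\omega$, define $c_n\in K$ by
$$c_n(x)=\min\bigl(\{x\}\cup\{m>n:x\in C_m\}\bigr).$$
The function $c_n$ depends only on $(C_m)_{m>n}$, and does so continuously. We claim that some sequence satisfies
$$C_n=\Theta(c_n)\quad\text{for all }n.\tag{3}$$
Each of these equations defines a closed set. The first $N$ can be solved by taking $C_m=\emptyset$ for $m\ge N$ and then defining $C_{N-1},\dots,C_0$ in turn. The claim follows by compactness.

(Informally, $\Theta(c)$ approximates the truth value of "$c$ is infinite". So $C_n$ asserts that no later $C_m$ holds, as in Yablo's paradox.)

Fix a solution of (3). For $n<m$ we have $C_m\subseteq\{c_n\le m\}$ and $C_n\in c_n^\perp$. Hence
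$$C_n\cap C_m\in I\quad\text{for }n<m.\tag{4}$$
Also $c_n\le c_{n+1}$ pointwise. By (2), the set $\{c_n>\Phi(f)\}$ is therefore contained modulo $I$ in both $C_n$ and $C_{n+1}$. By (4),
$$c_n\le_I\Phi(f)\quad\text{for all }n\text{ and }f.\tag{5}$$

**Step 3: a bound for $\Phi$.** The functions $c_n$ need not belong to $D_I$, so (5) is not yet a contradiction. Put
$$c=c_0,\qquad g(x)=c_{c(x)}(x).$$
If $g(x)\le N<x$, then $c(x)<g(x)$ and $x\in C_{c(x)}\cap C_{g(x)}$. Thus
$$\{g\le N\}\subseteq\{0,\dots,N\}\cup\bigcup_{n<m\le N}(C_n\cap C_m),$$
and $g\in D_I$ by (4).

Let $B(f)=\{g>\Phi(f)\}$. On $\{c=n\}$ we have $g=c_n$, so $B(f)\in c^\perp$ by (5). Hence $B$ is a ladder in $c^\perp$. By assumption, it has a bound $C\in c^\perp$.

Let $g'$ equal $c$ on $C$ and $g$ elsewhere. For all $n$ and $f$,
$$\{g'\le n\}\subseteq(C\cap\{c\le n\})\cup\{g\le n\}\in I,$$
$$\{g'>\Phi(f)\}\subseteq\{c_0>\Phi(f)\}\cup(B(f)\setminus C)\in I.$$
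So $g'$ belongs to $D_I$ and bounds $\Phi$, a contradiction. ∎

### Proof of Theorem A

Take $c$ and an unbounded ladder $B$ in $c^\perp$. Lemmas 2.3 and 2.1 give $\mathbb S\le_Tc^\perp\le_TD_I$ and $\mathfrak b(I)\le\mathfrak b_R(I)\le\mathfrak b$. It remains to transfer gaps.

*Gaps with a countable side.* Let $(a_n)_{n<\omega}$, $(b_\xi)_{\xi<\kappa}$ be an $(\omega,\kappa)$-gap in $\mathcal P(\omega)/\mathrm{Fin}$. We may assume $a_n\subseteq a_{n+1}$. The functions
$$f_\xi(n)=n+\max\bigl((a_n\cap b_\xi)\cup\{n\}\bigr)$$
form a $\le^*$-increasing sequence in $\mathbb S$. It is unbounded: if $f$ were a bound, the complement of $\bigcup_n(a_n\setminus[0,f(n)])$ would separate the gap.

By Lemma 2.3, the $\subseteq_I$-increasing sequences $(\{c\le n\})_{n<\omega}$ and $(B(f_\xi))_{\xi<\kappa}$ form a gap in $\mathcal P(\omega)/I$. Neither side of a gap can be eventually constant modulo $I$. Passing to strictly increasing cofinal subsequences gives an $(\omega,\kappa)$-gap.

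*Gaps with two uncountable sides.* This case is due to Todorčević [15, 16]; we include the argument. By Talagrand's theorem [14], there is a finite-to-one $h:\omega\to\omega$ such that $h^{-1}[a]\in I$ exactly when $a$ is finite. Let $(\mathcal A,\mathcal B)$ be a $(\kappa,\lambda)$-gap in $\mathcal P(\omega)/\mathrm{Fin}$ with $\kappa,\lambda>\omega$. Suppose some $C$ separates its preimage under $h$. Then
$$\mathcal E=\{a:h^{-1}[a]\cap C\in I\}$$
is an analytic family containing $\mathcal A$, and its members are almost disjoint from all members of $\mathcal B$. Write $\mathcal E=\pi[\omega^\omega]$ with $\pi$ continuous.

Call a family *small* if it is covered by countably many power sets $\mathcal P(d)$, where each $d$ is almost disjoint from all members of $\mathcal B$. The family $\mathcal A$ is not small. Otherwise one such $d$ would contain cofinally many members of $\mathcal A$, and its complement would separate the gap.

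So $T=\{t:\pi[N_t]\text{ is not small}\}$ is a nonempty tree, where $N_t$ denotes a basic open set. For $t\in T$, the family $\pi[N_t\cap[T]]$ is not small. Hence its union $u_t$ has infinite intersection with some member of $\mathcal B$. Since $\lambda$ is regular and uncountable, a single $b\in\mathcal B$ has infinite intersection with every $u_t$.

For each $m$, the set $\{z\in[T]:\pi(z)\cap b\not\subseteq m\}$ is then dense and open in $[T]$. By the Baire category theorem, some $\pi(z)\in\mathcal E$ has infinite intersection with $b$, a contradiction. ∎

## 5. Classification for Borel and analytic ideals

**Proposition 5.1.** *Let $P$ be a $\sigma$-directed Borel (analytic) order. There are a Borel (analytic) ideal $I$ and a function $c$ such that $D_I\equiv_Tc^\perp\equiv_T\mathbb S\times P$.*

*Proof.* By pulling the order back along a Borel surjection, we may assume that its underlying set is $2^\omega$.

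**Coding $P$.** Let $Y$ be the countable set of clopen subsets of $2^\omega$, and put $U_p=\{y\in Y:p\in y\}$. These sets generate a proper ideal $H$ on $Y$. It is $\sigma$-compact because $p\mapsto U_p$ is continuous. Let $J_0\subseteq H$ be the analytic ideal generated by the sets $U_p\setminus U_q$ with $p\le q$.

If $p\not\le q$, then $U_p\setminus U_q\notin J_0$. Indeed, given a finite $F\subseteq 2^\omega$ containing $p$ and $q$, infinitely many $y\in Y$ satisfy $y\cap F=\{r\in F:p\le r\}$. These $y$ belong to $U_p\setminus U_q$, but to no $U_r\setminus U_{r'}$ with $r\le r'$ in $F$.

In the analytic case, put $J=J_0$. In the Borel case, consider the following property of a family $\mathcal A\subseteq\mathcal P(Y)$:

> No set $U_p\setminus U_q$ with $p\not\le q$ is covered by finitely many members of $\mathcal A$.

This property is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$. By the first reflection theorem [9, 35.10], each analytic family with the property lies in a Borel family with the property. Choose such a Borel family $\mathcal A_i\supseteq J_i$, let $J_{i+1}$ be its closure under subsets and finite unions, and repeat. Then $J=H\cap\bigcup_i\mathcal A_i$ is a Borel ideal.

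In both cases $J_0\subseteq J\subseteq H$, and
$$U_p\subseteq_JU_q\iff p\le q.\tag{6}$$
Since $P$ is $\sigma$-directed,
$$\text{every countable subfamily of $H$ has a $\subseteq_J$-bound of the form }U_p.\tag{7}$$

**The ideal.** For $A\subseteq\omega\times\omega\times Y$, write $A_{k,n}=\{y:(k,n,y)\in A\}$. Put $A\in I$ if there is $N$, called a *witness*, such that

* $A_{k,n}\in H$ whenever $k\ge N$;
* $A_{k,n}\in J$ whenever $k,n\ge N$.

This is an ideal of the required complexity. Let $c(k,n,y)=n$.

**The order $c^\perp$.** For $(f,p)\in\mathbb S\times P$, let
$$B(f,p)=\{(k,n,y):k\le f(n)\text{ or }y\in U_p\}.$$
This set belongs to $c^\perp$. The $(k,n)$-section of $B(f,p)\setminus B(f',q)$ is:

* empty, if $k\le f'(n)$;
* $Y\setminus U_q$, which is not in $H$, if $f'(n)<k\le f(n)$;
* $U_p\setminus U_q$, otherwise.

Since $f$ tends to infinity, (6) shows that $B(f,p)\subseteq_IB(f',q)$ exactly when $f\le^*f'$ and $p\le q$.

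Given $A\in c^\perp$, choose $f$ with $A_{k,n}\in H$ whenever $k>f(n)$. By (7), some $U_p$ contains all these sections modulo $J$. Then $A\subseteq_IB(f,p)$. So the sets $B(f,p)$ form a cofinal copy of $\mathbb S\times P$ in $c^\perp$.

**The order $D_I$.** By Lemma 2.1, it remains to find a monotone cofinal map $\mathbb S\times P\to D_I$. Define
$$g_p(k,n,y)=\begin{cases}\min(k,n)&\text{if }y\in U_p,\\ k&\text{otherwise,}\end{cases}\qquad h_f(m)=\min\{j:m<f(j)\}.$$
We have $g_p\in D_I$, and $p\le q$ implies $g_q\le_Ig_p$. Each $h_f$ is nondecreasing and unbounded, and $f\le^*f'$ implies $h_{f'}\le^*h_f$. Hence $(f,p)\mapsto h_f\circ g_p$ is a monotone map into $D_I$.

Given $g\in D_I$, choose $f\in\mathbb S$ so that $f(j)$ is a witness for $\{g=j\}\in I$. By (7), choose $p$ with $\{g=j\}_{k,n}\subseteq_JU_p$ whenever $k\ge f(j)$. Let $E=\{h_f\circ g_p>g\}$.

If $(k,n,y)\in E$ and $g(k,n,y)=j$, then $g_p(k,n,y)\ge f(j)$. So $k\ge f(j)$, and either $n\ge f(j)$ or $y\notin U_p$. Therefore
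$$E_{k,n}\subseteq\bigcup_{f(j)\le\min(k,n)}\{g=j\}_{k,n}\ \cup\bigcup_{f(j)\le k}\bigl(\{g=j\}_{k,n}\setminus U_p\bigr).$$
This is a finite union of members of $J$. Thus $E\in I$, and the map is cofinal. ∎

### Proof of Theorem B

Proposition 5.1 realizes each product $\mathbb S\times P$. The ideal it produces satisfies
$$\min\{\mathfrak b,\mathfrak b(P)\}=\mathfrak b(I)\le\mathfrak b_R(I)\le\mathfrak b(c^\perp)=\min\{\mathfrak b,\mathfrak b(P)\}.$$
So condition 3 implies conditions 1 and 2.

Conversely, let $I\in\Gamma$. Then $D_I$ and all the orders $c^\perp$ are $\sigma$-directed orders in $\Gamma$. Theorem A gives $D_I\equiv_T\mathbb S\times D_I$ and $\mathfrak b(I),\mathfrak b_R(I)\le\mathfrak b$. Hence condition 1 implies condition 3 with $P=D_I$. Condition 2 implies condition 3 with $P=c^\perp$, where $c$ minimizes $\mathfrak b(c^\perp)$. ∎

## 6. Coanalytic ideals

We use independent functions, as in the method of Kunen and Shelah for controlling lower cofinalities of ultrapowers [13, VI.3]. We take them to be *stochastically* independent. This gives each set a countable support that can be found in a Borel way, which is what makes the resulting ideal coanalytic.

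### Supports

Let $X$ be the disjoint union of the countable sets $X_k=\omega^{2^k}$, where $2^k$ is the set of binary strings of length $k$. Let $\mu_k$ be the product measure on $X_k$ in which each coordinate takes the value $n$ with probability $2^{-n-1}$. Then
$$Z=\{A\subseteq X:\mu_k(A\cap X_k)\to0\}$$
is a Borel ideal.

For $p\in2^\omega$ and $x\in X_k$, put $g_p(x)=x(p{\restriction}k)$. A *condition* is a finite partial function $s$ from $2^\omega$ to $\omega$. Write
$$[s]=\{x:g_p(x)=s(p)\text{ for all }p\in\operatorname{dom}s\}.$$
For large $k$, this set has $\mu_k$-measure $w(s)=\prod_{p\in\operatorname{dom}s}2^{-s(p)-1}$. In particular, $[s]\notin Z$.

Say that $S\subseteq2^\omega$ *supports* $A\subseteq X$ if, for every condition $s$,
$$A\cap[s]\in Z\ \Longrightarrow\ A\cap[s{\restriction}S]\in Z.$$

**Lemma 6.1.** *There are Borel maps $e_i:\mathcal P(X)\to2^\omega$ such that $S(A)=\{e_i(A):i\in\omega\}$ supports $A$ for every $A$.*

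*Proof.* Let $M(A)$ be the set of inclusion-minimal conditions $s$ with $A\cap[s]\in Z$. Any set containing the domains of all members of $M(A)$ supports $A$. The relation $s\in M(A)$ is Borel. By the Lusin–Novikov theorem, it suffices to show that $M(A)$ is countable.

Suppose it is uncountable. By the $\Delta$-system lemma, it contains conditions $r\cup t_i$, for $i\in\omega$, where the domains of the $t_i$ are nonempty, pairwise disjoint and disjoint from that of $r$. We may also assume that all $w(t_i)$ equal the same $w>0$.

For each $m$, the set $A\cap[r]$ is contained modulo $Z$ in $X\setminus\bigcup_{i<m}[t_i]$. For large $k$, the latter set has measure $(1-w)^m$. Hence $A\cap[r]\in Z$, contradicting minimality. ∎

### Ideals from linear orders

Let $(L,\prec)$ be a linear order on a subset of $2^\omega$. For $q\in L$, let $L_q$ be the initial segment strictly below $q$. By recursion on $\alpha$, simultaneously for all $L$, put $A\in I^\alpha(L)$ if either $A\in Z$, or there is a *witness* $q\in L$ such that
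$$A\cap\{g_q=n\}\in\bigcup_{\beta<\alpha}I^\beta(L_q)\quad\text{for all but finitely many }n.$$
Let $I(L)=\bigcup_{\alpha<\omega_1}I^\alpha(L)$. Then, for $q\in L$,
$$A\cap\{g_q=n\}\in I(L_q)\text{ for almost all }n\ \Longrightarrow\ A\in I(L).\tag{8}$$
Immediate inductions show that $I^\alpha(L)$ is closed under subsets, and that $I^\alpha(L')\subseteq I^\alpha(L)$ for suborders $L'$ of $L$.

**Lemma 6.2.** *If $S$ supports $A$, then $A\in I(L)$ if and only if $A\in I(L\cap S)$. Moreover, $I(L)$ is an ideal.*

*Proof.* We show by induction on $\alpha$ that, for all $L$ and all conditions $s$ with domain disjoint from $L$,
$$A\cap[s]\in I^\alpha(L)\ \Longrightarrow\ A\cap[s{\restriction}S]\in I(L\cap S).$$
If $A\cap[s]\in Z$, this is the definition of a support. Otherwise, take a witness $q$ and put $s_n=s\cup\{(q,n)\}$. By induction, $A\cap[s_n{\restriction}S]\in I(L_q\cap S)$ for almost all $n$. If $q\in S$, apply (8). If $q\notin S$, then $s_n{\restriction}S=s{\restriction}S$, and the conclusion is immediate. Taking $s=\emptyset$ proves the first assertion.

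The empty set supports $X$, and $I(\emptyset)=Z$. So $X\notin I(L)$.

Finally, let $A\in I^\alpha(L)$ and $B\in I^\beta(L)$. We prove $A\cup B\in I(L)$ by induction on the natural sum of $\alpha$ and $\beta$. This is clear if both sets are in $Z$. Otherwise, by symmetry, we may assume that $B$ has a witness $r$, and that $A$ either lies in $Z$ or has a witness $q\preceq r$. In each case, for almost all $n$,
$$A\cap\{g_r=n\}\in I^\alpha(L_r),\qquad B\cap\{g_r=n\}\in\bigcup_{\gamma<\beta}I^\gamma(L_r).$$
Apply the induction hypothesis and (8). ∎

Two consequences of (8) will be used. For $q\in L$, we have $g_q\in D_{I(L)}$, and
$$g\in D_{I(L_q)}\ \Longrightarrow\ \{g_q\ge g\}\in I(L).\tag{9}$$
In particular, $\{g_q\ge g_p\}\in I(L)$ whenever $p\prec q$.

### Proof of Theorem C

Define
$$I=\bigcap\{I(L):L\text{ is a linear extension of }(P,<)\}.$$
Then $I$ is an ideal, and $g_p\in D_I$ for all $p\in P$.

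**The cofinal copy of $P$.** If $p<q$, then $g_q\le_Ig_p$ by (9). If $p\ne q$ and $p\not<q$, some linear extension $L$ has $q\prec p$. Then $\{g_p\ge g_q\}\in I(L)$, so $g_q\not\le_Ig_p$. Thus $p\mapsto g_p$ is an order embedding into $D_I$.

Given $g\in D_I$, choose $q\in P$ strictly above the countable set $P\cap\bigcup_nS(\{g\le n\})$. By Lemma 6.2, $g\in D_{I(L_q)}$ for every linear extension $L$. By (9), $g_q\le_Ig$. So the embedding is cofinal.

**Complexity.** We claim that $A\notin I$ if and only if there are a linear order $\prec$ on $S(A)$ and a set $W$ of conditions with domains in $S(A)$ such that:

(a) if $p,q\in S(A)$ and $p<q$, then $p\prec q$;

(b) $\emptyset\in W$, and $A\cap[s]\notin Z$ for all $s\in W$;

(c) if $s\in W$ and $p\in S(A)\cap P$ is $\prec$-below all of $\operatorname{dom}s$, then $s\cup\{(p,n)\}\in W$ for infinitely many $n$.

Every linear extension of $<$ on $S(A)\cap P$ extends to a linear extension on $P$, because its union with $<$ is acyclic. It also extends to a linear order on $S(A)$. So, by Lemma 6.2, $A\notin I$ exactly when $A\notin I(S(A)\cap P,\prec)$ for some $\prec$ satisfying (a).

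Fix $\prec$ satisfying (a). For a condition $s$ with domain in $S(A)$, let $L^s$ be the part of $S(A)\cap P$ that is $\prec$-below all of $\operatorname{dom}s$. If $A\notin I(L^\emptyset)$, then
$$W=\{s:A\cap[s]\notin I(L^s)\}$$
satisfies (b) and (c), by (8). Conversely, if $W$ satisfies (b) and (c), induction on $\alpha$ gives $A\cap[s]\notin I^\alpha(L^s)$ for all $s\in W$. This proves the claim.

Using the maps $e_i$, both $\prec$ and $W$ are coded by reals. The set $P$ and the relation $<$ occur in (a)–(c) only as hypotheses of implications. If they are coanalytic, the claim shows that the complement of $I$ is analytic.

**Consequence 1.** Let $P$ be the set of codes of countable well-orders, with $p<q$ when $p$ has smaller order type than $q$. Both $P$ and $<$ are coanalytic. The resulting $D_I$ has a cofinal subset of size $\aleph_1$. By Lemma 2.1, every $c^\perp$ has a cofinal subset of size at most $\aleph_1$. So every increasing sequence in $c^\perp$ of regular length $\kappa>\aleph_1$ is bounded, and there is no $(\omega,\kappa)$-gap.

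**Consequence 2.** Let $b_n=\mathcal P(2^n)$. Lemma 6.3 below gives the consistency of $\mathfrak d=\aleph_1$ together with the following statement:

$(*)$ For every $F\subseteq\prod_nb_n$ of size at most $\aleph_1$, there are sets $\varphi(n)\subseteq b_n$ with $|\varphi(n)|\le n$ such that each $s\in F$ satisfies $s(n)\in\varphi(n)$ for almost all $n$.

Let $Q$ consist of those $s\in\prod_nb_n$ for which some $k$ satisfies $|s(n)|\le(n+2)^k$ for all $n$. Order $P=Q^\omega$ by
$$(s_i)\le(t_j)\iff\forall i\,\exists j\,\forall n\ \ s_i(n)\subseteq t_j(n).$$
This is a $\sigma$-directed Borel order. It has no largest element: given $(t_j)$, choose distinct $n_j$ with $t_j(n_j)\ne2^{n_j}$, and a sequence of singletons $s$ with $s(n_j)\not\subseteq t_j(n_j)$. After a Borel identification with a subset of $2^\omega$, our construction applies to its strict part. It gives a coanalytic ideal $I$ with $\mathfrak b(I)=\mathfrak b(P)$.

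Given $\aleph_1$ members of $P$, apply $(*)$ to all their entries, and put
$$t_k(n)=\bigcup\{a\in\varphi(n):|a|\le(n+2)^k\}.$$
Each $t_k$ belongs to $Q$. A list of all finite modifications of all the $t_k$ bounds the given family. So in the model of Lemma 6.3 we have $\mathfrak b(I)\ge\aleph_2>\mathfrak d$. ∎

The remaining lemma is a standard argument with normed trees, in the style of [1, §7.3].

**Lemma 6.3.** *It is consistent that $\mathfrak d=\aleph_1$ and $(*)$ holds.*

*Proof.* Let $V_n=[b_n]^{\le n}$. For nonempty $M\subseteq V_n$, let $\|M\|$ be the largest $m\le n$ such that every subset of $b_n$ of size at most $m$ lies inside a member of $M$. Put $\|\emptyset\|=-1$. Taking the union of two counterexamples shows that
$$\|M_0\cup M_1\|\ge2m\ \Longrightarrow\ \|M_0\|\ge m\text{ or }\|M_1\|\ge m.\tag{10}$$

In a subtree of $\bigcup_l\prod_{n<l}V_n$, the norm of a node is the norm of its set of immediate successors. Let $\mathbb Q$ consist of the nonempty pruned subtrees whose norms tend to infinity with the level, ordered by inclusion.

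Keeping only the members of $M$ that contain a given element of $b_n$ lowers the norm by at most one. By density, the generic branch $\varphi$ therefore satisfies $s(n)\in\varphi(n)$ for almost all $n$, for every ground-model $s\in\prod_nb_n$.

Let $D\subseteq\mathbb Q$ be dense and open. Suppose that $T\in\mathbb Q$ has norms at least $2m$ from level $l$ on, where $m\ge1$. Call a node $t\in T$ of length at least $l$ *good* if some finite nonempty union of members of $D$ is contained in $T_t$ and has norms at least $m$ from $t$ on. Otherwise call $t$ *bad*.

If the good successors of $t$ have norm at least $m$, then $t$ is good. By (10), the bad successors of a bad node thus retain at least half its norm, rounded down. Starting at a bad node and following only bad successors would give a condition. Extend it to $R\in D$. Any sufficiently long $u\in R$ is good, as witnessed by $R_u$, a contradiction. So all nodes at level $l$ are good.

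Consequently, $T$ has a subtree that keeps level $l$, has norms at least $m$ from level $l$ on, and is a finite union of members of $D$. These finitely many members are predense below it. Given countably many dense open sets, repeat this with $m,l\to\infty$. The intersection of the resulting trees is a condition below which each of the dense sets has a finite predense subset. Hence $\mathbb Q$ is $\omega^\omega$-bounding. Carrying out each step inside a countable elementary submodel shows that $\mathbb Q$ is proper.

Iterate $\mathbb Q$ with countable support for $\omega_2$ steps over a model of CH. By the standard preservation theorems [1, Chapter 6], the iteration is proper, $\omega^\omega$-bounding and $\aleph_2$-cc, and every set of $\aleph_1$ reals is contained in an intermediate model. So $\mathfrak d=\aleph_1$ and $(*)$ hold in the extension. ∎
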